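\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{result}{Result}

\begin{document}
\title[CR functions on singular hypersurfaces]{Extension of CR functions from singular hypersurfaces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chakrabarti and Shafikov showed that for singular real hypersurfaces in $\cx^n$, minimality is neither necessary nor sufficient for one-sided holomorphic extension of CR functions. Short proofs of their extension and non-extension theorems are given. The extension comes from a Cauchy integral over an annulus, which serves for both of their hypersurfaces and is single-valued by construction. The non-extendable functions are given by explicit formulas.
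\end{abstract}
\maketitle

\section{Main Results}

In this paper we give new proofs of the two principal theorems of Chakrabarti and Shafikov \cite{cs2} on holomorphic extension of CR functions from subanalytic hypersurfaces. The definitions are recalled in \S\ref{sec-def}. Roughly, such a hypersurface $M$ is a subanalytic set that cuts small neighbourhoods $\Omega$ of its points into two sides $\Omega^\pm$.

One calls $M$ \emph{minimal} at $p$ if it contains no germ of a complex hypersurface through $p$. For smooth $M$, minimality characterizes the one-sided extendability of all CR functions, sufficiency being Tr\'epreau's theorem \cite{tre}. For singular $M$ a second obstruction was found in \cite{cs1}. One says that $M$ has \emph{proper two-sided support} at $p$ if there are distinct germs at $p$ of complex hypersurfaces $A^\pm\subset\overline{\Omega^\pm}$ with $A^+\cap M=A^-\cap M$. Here ``distinct'' means that neither germ contains the other, which for irreducible germs is the usual meaning (see \S\ref{sec-two}).

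\begin{theorem}[{\cite[Theorem 2]{cs2}}]\label{thm-non}
Let $p$ be a point of a subanalytic hypersurface $M\subset\cx^n$. Assume one of the following:
\begin{enumerate}
\item a germ of a complex hypersurface $Z$, $p\in Z\subset M$, divides $M$ locally at $p$ into at least two components;
\item $M$ has proper two-sided support at $p$.
\end{enumerate}
Then for each integer $k\ge0$, some $\mathcal C^k$-smooth CR function on $M$ near $p$ has no holomorphic extension to either side.
\end{theorem}

Theorem~\ref{thm-non} is proved in Section~\ref{sec-non}. On $M$ we use essentially the functions of \cite{cs2}, but their smoothness is read off from a formula. Stratifications, volume estimates and regularized distances are not needed.

Our main concern is the next theorem, which shows that non-minimality alone does not obstruct extension.

\begin{theorem}[{\cite[Theorem 3]{cs2}}]\label{thm-main}
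The hypersurfaces
\begin{align*}
M_1&=\{z\in\cx^n:\Re(z_1z_2)+|z_1|^2=0\},&&n\ge2,\\
N_1&=\{z\in\cx^n:\Re(z_1z_2+z_1\bar z_3)=0\},&&n\ge3,
\end{align*}
are non-minimal at $0$ and have the following properties.
\begin{enumerate}
\item[(i)] Every bounded CR function $f$ on $M_1$ near $0$ extends holomorphically to one side. If $f$ is $\mathcal C^k$-smooth, the extension is $\mathcal C^k$ up to the boundary.
\item[(ii)] Every bounded CR function on $N_1$ near $0$ extends holomorphically to a full neighbourhood of $0$.
\end{enumerate}
Each of these properties is shared by infinitely many biholomorphically inequivalent non-minimal hypersurfaces.
\end{theorem}

The proof in \cite{cs2} starts from the Lewy extension theorem and continues the extension along paths, using analytic discs and the Kontinuit\"atssatz. It must then show that the result is single-valued. For $M_1$ this takes a theorem of Trapani \cite{tra} and a Cousin problem. For $N_1$ there are a second family of discs, a monodromy argument and another Cousin problem.

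We replace these steps by one observation. The discs of \cite{cs2} lie on the curves $z_2=c+t/z_1$. If $t>0$ is \emph{held fixed}, suitable annuli on these curves form an ordinary Hartogs figure, in the coordinates $(z_1,c)$, on the positive side of $M_1$. A Cauchy integral therefore continues holomorphic functions from that side, and the same annuli bound the extension of $f$ (\S\ref{sec-ext}). Part (ii) follows by applying this construction to each side of $N_1$ (Section~\ref{sec-n}).

The passage from CR functions to holomorphic functions on the opposite side is the jump method of Andreotti--Hill \cite{ah} and Chirka \cite{ch}; see also \cite{cs1,mp}. We prove the part of it that we need in \S\ref{sec-bv}. Beyond elementary function theory and distributions, the proof of Theorem~\ref{thm-main} quotes only the solvability of the $\dbar$-equation on a pseudoconvex domain. It includes the continuity of derivatives at the singular points, which is treated in \cite{cs2} in one sentence.

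\section{CR functions and boundary values}

\subsection{Definitions}\label{sec-def}
Following \cite{cs2}, a locally closed subanalytic set $M\subset\cx^n$ is a \emph{subanalytic hypersurface} if each of its points has arbitrarily small connected neighbourhoods $\Omega$ such that $\Omega\setminus M$ has exactly two components $\Omega^\pm$, with $M$ as their common boundary. Let $\mathcal H$ be the $(2n-1)$-dimensional Hausdorff measure. It is locally finite on $M$, and the regular part $M^{\rm reg}$ is dense and of full measure.

A locally integrable $f$ is \emph{CR} if $\int_{M^{\rm reg}}f\,\dbar\phi=0$ for all test forms $\phi$ of bidegree $(n,n-2)$ in $\Omega$. Let $\chi$ be the indicator function of $\Omega^-$. By the Gauss--Green formula \cite[4.5.6, 4.5.11]{fed}, $d\chi$ is, up to sign, the current of integration over $M^{\rm reg}$. So $f$ is CR exactly when
\begin{equation}\label{eq-cr}
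\dbar(f\,\dbar\chi)=0 .
\end{equation}
We use the same definition on $\mathcal C^2$ hypersurfaces. In particular, restrictions of holomorphic functions are CR.

A holomorphic function $F$ on one side \emph{extends} $f$ if $F(q+\e\nu(q))\to f(q)$ as $\e\to0+$ in the sense of distributions on $M^{\rm reg}$, where $\nu$ is the unit normal into that side. For bounded $F$, convergence almost everywhere suffices. A \emph{$\mathcal C^k$-smooth} function on $M$ is the restriction of a $\mathcal C^k$ function on $\cx^n$. We call $F$ \emph{$\mathcal C^k$ up to the boundary} if its derivatives of order at most $k$ extend continuously to $M$.

\subsection{Boundary values at smooth points}\label{sec-bv}
The following lemma is classical in substance (cf.\ \cite{ch,kyt}). Let $\rho$ be a real $\mathcal C^\ell$ function, $\ell\geq 2$, with $d\rho\ne0$ on $S=\{\rho=0\}$. Let $\chi$ be the indicator function of $\{\rho<0\}$, and let $\nu$ point into this set. The vector fields
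\begin{equation}\label{eq-X}
X_j=\frac{\partial}{\partial z_j}-\frac{\rho_{z_j}}{\sum_i|\rho_{z_i}|^2}\sum_i\rho_{z_i}\frac{\partial}{\partial\bar z_i}
\end{equation}
are tangent to $S$ and act as $\partial/\partial z_j$ on holomorphic functions. We write $X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$.

\begin{lemma}\label{lem-bv}
Let $f$ be bounded on $S$, and let $u$ be a distribution with $\dbar u=f\,\dbar\chi$ and $u=0$ on $\{\rho>0\}$. Then $u=F\chi$, where $F$ is holomorphic on $\{\rho<0\}$, and:
\begin{enumerate}
\item[(a)] $\limsup_{z\to p}|F(z)|\le C_n\|f\|_\infty$ for every $p\in S$, where $C_n$ depends only on $n$;
\item[(b)] $F(q+\e\nu(q))\to f(q)$ for almost every $q\in S$;
\item[(c)] if $f$ is $\mathcal C^k$-smooth and $|\alpha|\le k\le\ell$, then $\partial^\alpha F$ extends continuously to $S$, with values $X^\alpha f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cutoff $0\le\theta\le1$, equal to $1$ near $p\in S$, on whose support $S$ lies in a graph of slope at most $1$. Every compactly supported distribution $v$ satisfies the Bochner--Martinelli identity $v=\sum K_j*v_{\bar z_j}$, where $K_j=c_n\bar z_j|z|^{-2n}$. With $v=\theta u$ this gives, near $p$,
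\[
u=\sum_jK_j*(\theta f\chi_{\bar z_j})+\text{a smooth function}.
\]
Hence $u$ is locally integrable, and $u=F\chi$.

For $q\in S$ near $p$ and small $\e$, the points $q\pm\e\nu(q)$ are at distance $\e$ from $S$. So for $y\in S$ the values of $K_j(\cdot-y)$ at these two points differ by at most $C_n\e(\e+|y-q|)^{-2n}$, and $u$ vanishes at one of them. We apply this to $u-\lambda\chi$ and $f-\lambda$, with $\lambda\in\cx$, and obtain
\[
|F(q+\e\nu(q))-\lambda|\le C_n\int_S\frac{\e\,\theta(y)\,|f(y)-\lambda|}{(\e+|y-q|)^{2n}}\,d\mathcal H(y)+O(\e),
\]
uniformly for $q$ near $p$ and bounded $\lambda$. Up to a factor bounded in terms of $n$, the kernel is a standard approximate identity on $S$. Taking $\lambda=0$ gives (a). Taking $\lambda=f(q)$ at a Lebesgue point gives (b). Taking $\lambda=f(p)$ gives (c) for $k=0$.

Let $k\ge1$. Since $d\chi$ is $-d\rho$ times a positive measure on $S$, equation \eqref{eq-cr} says that $\dbar f\wedge\dbar\rho=0$ on $S$. Thus $\dbar f=\mu\,\dbar\rho$ there for some function $\mu$, and $X_jf=f_{z_j}-\mu\rho_{z_j}$. The distribution $v=u_{z_j}-f\chi_{z_j}$ vanishes on $\{\rho>0\}$, equals $F_{z_j}$ on $\{\rho<0\}$, and satisfies
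\[
\dbar v=f_{z_j}\,\dbar\chi-\chi_{z_j}\,\dbar f=(X_jf)\,\dbar\chi .
\]
As $X_jf$ is $\mathcal C^{k-1}$-smooth, (c) follows by induction.
\end{proof}

\section{Non-extendable CR functions: Proof of Theorem~\ref{thm-non}}\label{sec-non}

\subsection{Preliminaries}
We use the boundary uniqueness theorem \cite[Ch.~VII]{ber}: a holomorphic function on a connected side of $M$, with zero boundary value on an open piece of $M^{\rm reg}$, is identically zero. We also use \L ojasiewicz's inequality.

\begin{result}[{\cite[Theorem 6.4]{bm}}]
Let $g,h$ be functions on a set $K$ whose graphs are compact and subanalytic. If $g^{-1}(0)\subset h^{-1}(0)$, then $|g|\ge c|h|^s$ on $K$ for some $c,s>0$.
\end{result}

Near a zero of $h$ we may take $s$ to be an integer and prescribe $c$, by increasing $s$. The next lemma is an instance of Bochner's cutoff argument, which is also used in \cite{cs2}.

\begin{lemma}\label{lem-cut}
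Let $\phi$ be holomorphic near $p\in M$. If a continuous function $f$ on $M$ is CR where $\phi\ne0$, and $|f|\le C|\phi|$, then $f$ is CR near $p$.
\end{lemma}

\begin{proof}
Let $\eta$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Put $\eta_\e=\eta(|\phi|/\e)$. Then $\eta_\e f\to f$ uniformly, and $\dbar(\eta_\e f\,\dbar\chi)=f\,\dbar\eta_\e\wedge\dbar\chi$. Since $f\,\dbar\eta_\e$ is uniformly bounded, the mass of this current near $p$ is at most a constant times $\mathcal H(M\cap\{0<|\phi|\le2\e\})$. This tends to $0$.
\end{proof}

\subsection{Non-minimality}
Assume (1), and write $Z=\phi^{-1}(0)$ in a small ball about $p$. In this ball let $E_1$ be the closure of one component of $M\setminus Z$, and $E_0$ the closure of the union of the others. Both sets are subanalytic and contain $p$, and they meet only in $Z$. Distance functions to subanalytic sets are subanalytic \cite[Remarks 3.11]{bm}. Hence for some integer $s\ge1$ we have, near $p$,
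\begin{equation}\label{eq-loj}
\dist(z,E_0)+\dist(z,E_1)\ge2|\phi(z)|^s .
\end{equation}
Let $Y=\{\dist(\cdot,E_1)<\dist(\cdot,E_0)\}$, and let $\psi$ be a smooth probability density supported in the open unit ball. For $w\in\cx\setminus\{0\}$ put
\[
H(z,w)=\frac{w^{k+1}}{|w|^{2n}}\int_Y\psi\Big(\frac{y-z}{|w|}\Big)\,dy ,
\]
and let $H(z,0)=0$. The derivatives of $H$ of order $j$ are $O(|w|^{k+1-j})$, so $H$ and $f=H(z,\phi(z)^s)$ are of class $\mathcal C^k$.

By \eqref{eq-loj}, the open ball of radius $|\phi(z)|^s$ about $z$ lies in $Y$ when $z\in E_1$, and misses $Y$ when $z\in E_0$. Therefore $f=\phi^{s(k+1)}$ on $E_1$ and $f=0$ on $E_0$. By Lemma~\ref{lem-cut}, $f$ is CR. By boundary uniqueness, an extension to either side would be equal both to $\phi^{s(k+1)}$ and to $0$, which is impossible.

\subsection{Proper two-sided support}\label{sec-two}
Assume (2), and write $A^\pm=\phi_\pm^{-1}(0)$. The functions $\phi_\pm$ have the same zeros on $M$. So for some integer $s\ge1$ we have $|\phi_\pm|^s\le|\phi_\mp|$ on $M$ near $p$. With $\eta$ as in Lemma~\ref{lem-cut}, put
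\[
H(v,w)=\frac{v^{k+2}}{w}\big(1-\eta(|v/w|)\big),\qquad H(v,0)=0 .
\]
This function is smooth on $\cx^2\setminus\{0\}$ and homogeneous of degree $k+1$, hence of class $\mathcal C^k$. So is $f=H(\phi_+^s,\phi_-)+H(\phi_-^s,\phi_+)$. On $M$ near $p$ we have $|f|\le2|\phi_+|$ and
\[
\phi_+\phi_-f=\phi_+^L+\phi_-^L,\qquad L=s(k+2)+1 .
\]
By Lemma~\ref{lem-cut}, $f$ is CR.

An extension $F$ to $\Omega^+$ would satisfy $\phi_+\phi_-F=\phi_+^L+\phi_-^L$ there, so $\phi_-$ would vanish on $A^+\cap\Omega^+$. It also vanishes on $A^+\cap M$. Hence $A^+\subset A^-$, a contradiction. The other side is symmetric, and Theorem~\ref{thm-non} is proved.\qed

Merely requiring $A^+\ne A^-$ would not be enough for reducible germs. On $M_1$ one could take $A^+=\{z_1z_2=0\}$ and $A^-=\{z_1=0\}$, and Theorem~\ref{thm-main}(i) shows that the conclusion then fails.

\section{The hypersurface $M$}\label{sec-m}

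\subsection{Definition of $M$ and precise statement}
Let $m\ge1$ be an integer, and let $\gamma$ be a real $\mathcal C^\ell$ function near $0$, with $2\le\ell\le\infty$ and $\gamma(0)>0$. Put
\begin{equation}\label{eq-M}
\rho=\Re(z_1z_2)+|z_1|^{2m}\gamma(z),\qquad M=\{\rho=0\}.
\end{equation}

\begin{theorem}\label{thm-M}
For each neighbourhood $U$ of $0$ there is a neighbourhood $V$ of $0$ with the following property. Every bounded function $f$ on $M\cap U$ that is CR where $z_1\ne0$ extends to a bounded holomorphic function $F$ on $V^-=V\cap\{\rho<0\}$. If $f$ is $\mathcal C^k$-smooth, $k\le\ell$, then $F$ is $\mathcal C^k$ up to $M\cap V$ and equals $f$ there.
\end{theorem}

The case $m=1$, $\gamma\equiv1$ is Theorem~\ref{thm-main}(i), for every $k$. The case $m=1$ with general $\gamma$ corresponds to \cite[Theorem 4]{cs2}. That statement does not include the restriction $k\le\ell$, and we claim nothing for $k>\ell$. This does not affect Theorem~\ref{thm-main}, for which we use only polynomial $\rho$.

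\subsection{Construction of the extension}\label{sec-ext}
To cover $N_1$ at the same time, we allow in this subsection the more general function
\begin{equation}\label{eq-rho}
\rho=\Re(z_1z_2+\kappa z_1^m\bar z_3)+|z_1|^{2m}\gamma(z),\qquad\kappa\in\{0,1\},
\end{equation}
with $\kappa=0$ if $n=2$. Since $\rho_{z_2}=z_1/2+O(|z_1|^2)$, the set $S=\{\rho=0,\ z_1\ne0\}$ is a $\mathcal C^2$ hypersurface in a neighbourhood of $0$. Let $\chi$ be the indicator function of $\{\rho<0\}$.

\begin{prop}\label{prop-ext}
For each neighbourhood $U$ of $0$ there is a neighbourhood $V$ of $0$ such that, for every bounded CR function $f$ on $S\cap U$, some bounded holomorphic function $F$ on $V^-$ satisfies
\begin{equation}\label{eq-F}
\dbar(F\chi)=f\,\dbar\chi\quad\text{on }V\setminus\{z_1=0\}.
\end{equation}
\end{prop}

Write $z=(z_1,z')$ and $z'=(z_2,z'')$. For a small $r<1/2$ let
\[
D=\{0<|z_1|<2r,\ |z'|<2r\}\subset U,\qquad W=D\cap\{\rho>0\}.
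\]
On $D$ we have $\gamma>0$, and therefore
\begin{equation}\label{eq-low}
\rho(z)>\Re(z_1z_2)-|z_1||z''| .
\end{equation}
For $0\le s\le1$ and $r$ small we also have
\[
\rho(z_1,sz')-s\rho(z)\ge(1-s)|z_1|^{2m}\big(\gamma(z)-C|z'|\big)\ge0 .
\]
So each slice $z_1=\mathrm{const}$ of $W$ contains $z'=0$ and is star-shaped about it. Fix $\delta<r/5$ so small that $\rho>0$ when $|z_1|=r$ and $|z'|\le5\delta$, and put
\[
D_\delta=\{0<|z_1|<r,\ |z'|<\delta\}.
\]
Let $e=(1,0,\dots,0)\in\cx^{n-1}$. For $0<t<\delta r$ and $c=(c_2,c'')\in\cx^{n-1}$ with $|c|<2\delta$, consider the annulus
\[
\Gamma_{t,c}(\zeta)=\Big(\zeta,\ c+\frac t\zeta\,e\Big),\qquad \zeta\in A_t=\Big\{\frac t{3\delta}\le|\zeta|\le r\Big\}.
\]
Along it $|z'|<5\delta$, and $\rho>t-\sqrt2\,|c||\zeta|$ by \eqref{eq-low}. Since $2\sqrt2<3$, we get $\rho>0$ on the inner circle. On the outer circle $\rho>0$ by the choice of $\delta$. Thus
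\begin{equation}\label{eq-ann}
\Gamma_{t,c}(\partial A_t)\subset W\ \text{ for all }c,\qquad\Gamma_{t,0}(A_t)\subset W .
\end{equation}
A point $z\in D_\delta$ with $|z_1|>t/\delta$ is an interior point of the annulus with parameter $c(z)=z'-(t/z_1)e$. The proposition rests on the following lemma.

\begin{lemma}\label{lem-hartogs}
For every $g\in\mathcal O(W)$ there is $G\in\mathcal O(D_\delta)$ with $G=g$ on $W\cap D_\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq-ann}, the integral
\[
G_t(z)=\frac1{2\pi i}\int_{\partial A_t}\frac{g(\Gamma_{t,c(z)}(\zeta))}{\zeta-z_1}\,d\zeta
\]
is holomorphic on $D_\delta\cap\{|z_1|>t/\delta\}$. Fix $z_1$. For $z'$ near $(t/z_1)e$ the parameter $c(z)$ is near $0$. The whole annulus then lies in $W$, and Cauchy's formula gives $G_t(z)=g(z)$. The slice of $W\cap D_\delta$ over $z_1$ is connected, so $G_t=g$ on all of it. In particular, any two of the functions $G_t$ agree near $z'=0$, and hence wherever both are defined. As $t\to0$ their domains exhaust $D_\delta$.
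\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-ext}]
The domain $D$ is pseudoconvex, so every $\dbar$-closed $(0,1)$-current on it is $\dbar$-exact \cite[Corollary 4.2.6 and \S7.4]{hor}. By \eqref{eq-cr} there is a distribution $u_0$ on $D$ with $\dbar u_0=f\,\dbar\chi$. It is holomorphic on $W$, and Lemma~\ref{lem-hartogs} continues $u_0|_W$ to some $G\in\mathcal O(D_\delta)$. Then $u=u_0-G$ solves the same equation on $D_\delta$ and vanishes where $\rho>0$. By Lemma~\ref{lem-bv}, $u=F\chi$ with $F$ holomorphic on $D_\delta\cap\{\rho<0\}$.

Let $V=\{|z_1|<r,\ |z'|<\delta/5\}$ and $z\in V^-$. Take an annulus $\Gamma$ through $z$, constructed with $\delta/5$ in place of $\delta$. Its interior lies in $D_\delta$ and its boundary in $W$. The open set $\{\rho\circ\Gamma<0\}$ is therefore relatively compact in the interior of the annulus, and $\Gamma$ maps its boundary into $S\cap D_\delta$. Lemma~\ref{lem-bv}(a) and the maximum principle give $|F(z)|\le C_n\|f\|_\infty$.
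\end{proof}

\subsection{Proof of Theorem~\ref{thm-M}}
We return to \eqref{eq-M}, and put $\Sigma=\{z_1=z_2=0\}$. Near $0$ we have $|d\rho|\asymp\dist(\cdot,\Sigma)$, and we shrink $U$ so that this holds on $U$. Take $V$ and $F$ from Proposition~\ref{prop-ext}.

Multiply \eqref{eq-F} by $\eta_\e=\eta(|z_1|/\e)$, with $\eta$ a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Since $F$ is bounded, the error $F\chi\,\dbar\eta_\e$ has $L^1$ norm $O(\e)$. Also $\mathcal H(\{z_1=0\})=0$. Letting $\e\to0$, we see that \eqref{eq-F} holds on $V\setminus\Sigma$. By Lemma~\ref{lem-bv}(b), $F$ extends $f$.

Now let $f$ be $\mathcal C^k$-smooth and $|\alpha|\le k\le\ell$. By Lemma~\ref{lem-bv}(c), $\partial^\alpha F$ is continuous up to $M\setminus\Sigma$, with values $X^\alpha f$. The following lemma is proved in \S\ref{sec-jet}.

\begin{lemma}\label{lem-jet}
At each $q\in\Sigma\cap V$, the function $X^\alpha f$ on $M\setminus\Sigma$ has a limit.
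\end{lemma}

Call this limit $\lambda$; for $\alpha=0$ it is $f(q)$. As in \cite{cs2}, we finish with slices parallel to the $z_1$-axis. If $z\in V^-$ is near $q$, then $z_2\ne0$, and the set $\{|\zeta|<r:\rho(\zeta,z')<0\}$ contains $z_1$ and lies in $\{|\zeta|^{2m-1}\le C|z_2|\}$. The boundary of this slice lies in $M\setminus\Sigma$ and shrinks to $q$ as $z\to q$. The maximum principle for $\partial^\alpha F-\lambda$ on the slice gives $\partial^\alpha F(z)\to\lambda$.\qed

\subsection{Proof of Lemma~\ref{lem-jet}}\label{sec-jet}
We may assume $k\ge1$. We show that at points of $\Sigma$ the Taylor polynomial of $f$ is holomorphic modulo $\rho$. A similar formal step is used for CR singular manifolds in \cite{lnr}. Put
\[
a=\bar z_2+2|z_1|^{2m-2}\gamma\,z_1,\qquad b=\bar z_1,\qquad\text{so that}\qquad 2\rho=z_1z_2+ab .
\]
For $p\in\Sigma$ let $x=z-p$ and $y=\overline{z''-p''}$. The $2n$ functions $x,a,b,y$ vanish at $p$, and their differentials there are linearly independent over $\cx$. So the $k$-jet of $f$ at $p$ is that of a unique polynomial of degree at most $k$ in these functions, and its coefficients are continuous in $p$. On $M$ we may replace $ab$ by $-x_1x_2$. Hence
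\[
f=P_p(x)+Q_p(x,a,b,y)+R_p\quad\text{on }M,
\]
where:
\begin{itemize}
\item $P_p$ is a holomorphic polynomial depending continuously on $p$;
\item each monomial of $Q_p$ contains one of $a,b,y$, and none is divisible by $ab$;
\item the derivatives of $R_p$ of order $j\le k$ are $o(|z-p|^{k-j})$, locally uniformly in $p$.
\end{itemize}

We claim that $Q_p=0$. Otherwise let $Q$ be its lowest homogeneous part. Since $f-P_p$ is CR, we have $\dbar(Q_p+R_p)\wedge\dbar\rho=0$ on $M\setminus\Sigma$. Dilate about $p$ and pass to the limit. This replaces $Q_p+R_p$ by $Q$, the function $a$ by its linear part, and $M$ by the real cone $\{x_1x_2+ab=0\}$. Each point of this cone with $b\ne0$ is a limit of points of the dilated $M$, because the defining function changes sign there. At these points, therefore,
\[
\Big(Q_a\,d\bar x_2+Q_b\,d\bar x_1+\sum_jQ_{y_j}\,dy_j\Big)\wedge(a\,d\bar x_1+b\,d\bar x_2)=0 .
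\]
This means that $aQ_a-bQ_b=0$ and $Q_{y_j}=0$ there.

These points form a maximally totally real submanifold of the irreducible complex quadric $x_1x_2+ab=0$ in the variables $(x,a,b,y)$. So the polynomials $aQ_a-bQ_b$ and $Q_{y_j}$ are divisible by $x_1x_2+ab$. A nonzero multiple of $x_1x_2+ab$ has a monomial divisible by $ab$, as one sees from its terms of top degree in $a$. Our polynomials have no such monomial, so they are zero. The operator $a\partial_a-b\partial_b$ multiplies $a^ib^j$ by $i-j$, and $ij=0$ in $Q$. Hence $Q$ contains none of $a,b,y$, a contradiction.

Finally, let $z\in M\setminus\Sigma$ and $p=(0,0,z'')$, so that $|z-p|=\dist(z,\Sigma)$. The derivatives of order $j<\ell$ of the coefficients in \eqref{eq-X} are $O(|z-p|^{-j})$ at $z$. By the Leibniz rule,
\[
X^\alpha f(z)=\partial^\alpha P_p(z-p)+X^\alpha R_p(z)=\partial^\alpha P_p(z-p)+o(|z-p|^{k-|\alpha|}).
\]
This tends to $\partial^\alpha P_q(0)$ as $z\to q$.\qed

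\section{The hypersurface $N$}\label{sec-n}

\subsection{Definition of $N$ and precise statement}
Let $n\ge3$ and $m\ge1$, and let $h$ be any real $\mathcal C^2$ function near $0$. Put
\[
\sigma=\Re(z_1z_2+z_1^m\bar z_3)+|z_1|^{2m}h(z),\qquad N=\{\sigma=0\}.
\]
The next theorem contains Theorem~\ref{thm-main}(ii) and \cite[Theorem 5]{cs2}.

\begin{theorem}\label{thm-N}
For each neighbourhood $U$ of $0$ there is a neighbourhood $V$ of $0$ such that every bounded function $f$ on $N\cap U$ that is CR where $z_1\ne0$ agrees almost everywhere on $N\cap V$ with a function holomorphic on $V$.
\end{theorem}

\begin{proof}
Fix $\lambda>|h(0)|$. The substitution $(z_2,z_3)\mapsto\pm(z_2,\ z_3+\lambda z_1^m)$ brings $\pm\sigma$ to the form \eqref{eq-rho}, with $\kappa=1$ and $\gamma(0)=\lambda\pm h(0)>0$. (It corresponds to the slicing by $z_3=z_1$ in \cite{cs2}.) Equation \eqref{eq-F} is invariant under biholomorphisms, so Proposition~\ref{prop-ext} applies to both sides of $N$.

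Let $\chi^\pm$ be the indicator function of $\{\pm\sigma>0\}$. We obtain $V$ and bounded holomorphic functions $F^\pm$ on the two sides with $\dbar(F^\pm\chi^\pm)=f\,\dbar\chi^\pm$ on $V\setminus\{z_1=0\}$. Since $\chi^++\chi^-=1$ almost everywhere, $F=F^+\chi^++F^-\chi^-$ is $\dbar$-closed there. It is bounded, so by Riemann's theorem it defines a holomorphic function on $V$. By Lemma~\ref{lem-bv}(b), $F=f$ almost everywhere on $N\cap V$.
\end{proof}

\subsection{Inequivalent examples}
It remains to prove the last assertion of Theorem~\ref{thm-main}. Theorems~\ref{thm-M} and~\ref{thm-N} apply to the algebraic sets
\[
M_m=\{\Re(z_1z_2)+|z_1|^{2m}=0\},\qquad N_m=\{\Re(z_1z_2+z_1^m\bar z_3)=0\},
\]
all of which contain $\{z_1=0\}$. Write $\rho$ for either defining function.

These sets are hypersurfaces in the sense of \S\ref{sec-def}. Indeed, at a critical point $p$ of $\rho$ we have $p_1=0$ and $\rho(z_1,p')=O(|z_1|^2)$. Moreover, $\rho$ is real affine in $z'$, with gradient of length at least $|z_1|$. So for each small $z_1\ne0$ it cuts a given ball about $p'$ into two nonempty convex pieces. As $z_1$ runs over a punctured disc, these pieces sweep out two connected sides.

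On a complex tangent vector $v$, the Levi forms of $M_m$ and $N_m$ are
\[
m^2|z_1|^{2m-2}|v_1|^2\qquad\text{and}\qquad m\Re(z_1^{m-1}v_1\bar v_3).
\]
They are nonzero forms where $z_1\ne0$, since $v_1$ and $v_3$ are then free. Hence $\{z_1=0\}$ is the only complex hypersurface in $M_m$ or $N_m$. A local biholomorphism between two members of one family therefore preserves it, and changes $|z_1|$ by a factor bounded above and below.

On a dense open subset of $\{z_1=0\}$ we have $\rho_{z_1}\ne0$. Near such a point $v_2,\dots,v_n$ are free, and
\[
v_1=-\frac{z_1v_2}{2\rho_{z_1}}\ \text{ on }M_m,\qquad v_1=-\frac{z_1v_2+\bar z_1^mv_3}{2\rho_{z_1}}\ \text{ on }N_m .
\]
The norm of the Levi form there is comparable to $|z_1|^{2m}$ and to $|z_1|^m$, respectively. A biholomorphism also changes this norm only by a factor bounded above and below. So in each family $m$ is a biholomorphic invariant of the germ at $0$, and Theorem~\ref{thm-main} is proved.\qed

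\begin{thebibliography}{99}
\bibitem{ah} A. Andreotti and C. D. Hill, \emph{E. E. Levi convexity and the Hans Lewy problem. I}, Ann. Scuola Norm. Sup. Pisa \textbf{26} (1972), 325--363.
\bibitem{ber} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Real submanifolds in complex space and their mappings}, Princeton Univ. Press, 1999.
\bibitem{bm} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.
\bibitem{cs1} D. Chakrabarti and R. Shafikov, \emph{Holomorphic extension of CR functions from quadratic cones}, Math. Ann. \textbf{341} (2008), 543--573; corrected version, arXiv:0706.0845.
\bibitem{cs2} D. Chakrabarti and R. Shafikov, \emph{CR functions on subanalytic hypersurfaces}, Indiana Univ. Math. J. \textbf{59} (2010); arXiv:0905.1502. Theorem numbers refer to the arXiv version.
\bibitem{ch} E. M. Chirka, \emph{Analytic representation of CR-functions}, Mat. Sb. \textbf{98(140)} (1975), 591--623.
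\bibitem{fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.
\bibitem{kyt} A. M. Kytmanov, \emph{The Bochner--Martinelli integral and its applications}, Birkh\"auser, 1995.
\bibitem{lnr} J. Lebl, A. Noell and S. Ravisankar, \emph{On Lewy extension for smooth hypersurfaces in $\cx^n\times\mathbb R$}, arXiv:1704.08662.
\bibitem{mp} J. Merker and E. Porten, \emph{Holomorphic extension of CR functions, envelopes of holomorphy and removable singularities}, arXiv:math/0701531.
\bibitem{tra} S. Trapani, \emph{Complex retractions and envelopes of holomorphy}, Proc. Amer. Math. Soc. \textbf{104} (1988), 145--148.
\bibitem{tre} J.-M. Tr\'epreau, \emph{Sur le prolongement holomorphe des fonctions CR d\'efinies sur une hypersurface r\'eelle de classe $C^2$ dans $\cx^n$}, Invent. Math. \textbf{83} (1986), 583--592.
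\end{thebibliography}

\end{document}
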